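\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Cayl}{\mathrm{Cayl}}
\newcommand{\Sinf}{\mathfrak{S}_\infty}

\title{Hyperbolic structures on Houghton groups via similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois and Tournier classified the cobounded actions of the Houghton group $H_n$, $n \geq 2$, on hyperbolic spaces, showing in particular that exactly $n$ of them are focal up to equivalence. In this article, we give a short proof of their theorem, which treats all values of $n$ at once. We turn a focal action into an action by similarities and use the displacements of transpositions to assign a weight to each point of the $n$ rays. The non-zero weights form a geometric progression, from which the classification can be read off.
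\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
Abbott, Balasubramanya, and Osin \cite{ABO} organised the cobounded actions of a group $G$ on hyperbolic spaces into a poset $\mathcal{H}(G)$. Given two possibly infinite generating sets $X$ and $Y$ of $G$, write $X \preceq Y$, and say that $Y$ \emph{dominates} $X$, if the word length $\|\cdot\|_X$ is bounded on $Y$. Two generating sets are equivalent if each dominates the other. The elements of $\mathcal{H}(G)$, called \emph{hyperbolic structures}, are the classes $[X]$ whose Cayley graphs $\Cayl(G,X)$ are hyperbolic.

\medskip \noindent
For an amenable group, the difficult part of computing $\mathcal{H}(G)$ is to find the \emph{focal} structures, namely those with an infinite boundary containing a fixed point. The usual tool is the theory of confining subsets \cite{CCMT}, which has been applied to lamplighter groups \cite{Bal} and to solvable Baumslag-Solitar groups and their generalisations \cite{AR, ABR}. See also \cite{BFFZ} for Thompson's group $F$ and \cite{Cap} for groups acting on horocyclic products.

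\medskip \noindent
This article is concerned with the groups introduced by Houghton in \cite{Hou}. Let $\mathcal{R}_n$ be the union of the rays $R_i := \{i\} \times \mathbb{N}$, $1 \leq i \leq n$. A permutation $g$ of $\mathcal{R}_n$ belongs to the \emph{Houghton group} $H_n$ if there are integers $\lambda_1(g), \ldots, \lambda_n(g)$ such that
$$g(i,k) = (i, k+ \lambda_i(g)) \text{ for every $i$ and every sufficiently large $k$.}$$
For $i \neq j$, we write $t_{i,j}$ for the element that shifts the line $R_i \cup R_j$ by one step towards the end of $R_j$ and moves no other point. Let $T$ be the finite set of all the $t_{i,j}$, and let $\Fix(R_i)$ be the pointwise stabiliser of $R_i$ in $H_n$. Our purpose is to give a simple proof of the main theorem of \cite{GT}.

\begin{thm}[Genevois--Tournier]\label{thm:Main}
For every $n \geq 2$, the following assertions hold.
\begin{itemize}
	\item[(i)] The focal hyperbolic structures of $H_n$ are exactly
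	$$\mathcal{F}_i := [\Fix(R_i) \cup T], \quad 1 \leq i \leq n.$$
	No two of these $n$ structures are comparable.
	\item[(ii)] The lineal hyperbolic structures of $H_n$ form an antichain parametrised by the projective space $\mathbb{RP}^{n-2}$. So there is exactly one if $n=2$, and there are uncountably many if $n \geq 3$.
	\item[(iii)] Exactly one lineal structure is dominated by $\mathcal{F}_i$, and it is $[\ker(\lambda_i) \cup T]$.
\end{itemize}
\end{thm}

\noindent
The proof in \cite{GT}, which is the only earlier one we know of, first classifies the confining subsets of the group $\Sinf$ of finitely supported permutations. A confining subset is enlarged several times until it contains all the elements of $\Sinf$ that fix a given ray pointwise. Then eight successive constructions of permutations show that a substantially larger confining subset must be all of $\Sinf$. This settles the case of the subgroups $\Sinf \rtimes \langle t_{i,j} \rangle$, and a further argument passes from these subgroups to $H_n$.

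\medskip \noindent
We avoid these steps by changing the metric. A focal structure of $H_n$ yields an action by similarities on a complete metric space, in which some $t_{i,j}$ is a contraction, say with ratio $\rho<1$ and fixed point $z$. Define the \emph{weight} $w(p)$ of a point $p \in \mathcal{R}_n$ as the limit of the distance by which the transposition of $p$ and $q$ moves $z$, as $q$ goes to infinity in $R_j$. Since similarities rescale distances with no error term, we get the exact equality $w(t_{i,j}p) = \rho\, w(p)$. So the weights form a geometric progression along $R_i \cup R_j$ and vanish elsewhere. Their sum outside $R_i$ is finite, which forces $\Fix(R_i)$ to be bounded. The gaps between them tend to infinity along $R_i$, which forces every bounded subset of $\ker(\lambda_i)$ to fix a subray of $R_i$. Together, these two observations identify the structure as $\mathcal{F}_i$.

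\medskip \noindent
No result of \cite{GT} is used, and confining subsets do not appear. Beyond textbook material, we only need Gromov's classification of actions, the \v{S}varc--Milnor lemma, and the existence of Busemann morphisms, all of which are stated in Section~\ref{section:Prelim}.

\paragraph{Origin of the tools.} The change of metric is not new. It is Frink's chain construction \cite{Frink, Sch}, applied as in the definition of Hamenst\"adt's metric on a punctured boundary \cite{Ham, BS}. Closely related deformations of the hyperbolic space itself are studied in \cite{BHK, But, ZPR}. We prove the version we need in Section~\ref{section:Sim}. The principle that focal actions are governed by contractions is central to \cite{CCMT}. Our displacement function is an archimedean analogue of the valuations used by Brown \cite{Bro} to study actions on real trees and to compute the BNS invariants of Houghton groups. The realisation of $\mathcal{F}_i$ on a tree is pointed out in \cite{GT}, and the parametrisation of lineal structures by characters is standard. Our contribution is the argument with weights in Section~\ref{section:Weights}.

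\paragraph{Finite extensions.} Genevois and Tournier used Theorem~\ref{thm:Main} to construct groups with any prescribed finite number of focal structures, answering a question from \cite{ABO}. For completeness, we recover this application in Section~\ref{section:Few}.

\section{Preliminaries}\label{section:Prelim}

\noindent
This section fixes our notation and states the general facts on which the proof relies.

\paragraph{Types of hyperbolic structures.} A geodesic space is \emph{hyperbolic} if there is some $\delta \geq 0$ such that any four points satisfy
\begin{equation}\label{eq:FourPoint}
d(a,c)+d(b,x) \leq \max \{ d(a,b)+d(c,x),\ d(b,c)+d(a,x) \} + \delta.
\end{equation}
By Gromov's classification (see \cite[Section~2.1]{ABO} and \cite[Section~3.1]{CCMT}), a hyperbolic structure $[X]$ of a group $G$ has exactly one of the following types:
\begin{itemize}
	\item \emph{trivial}, if $\Cayl(G,X)$ is bounded;
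	\item \emph{lineal}, if its boundary has two points;
	\item \emph{focal}, if its boundary is infinite and contains a point fixed by $G$;
	\item \emph{general type}, if its boundary is infinite and contains no such point.
\end{itemize}
In the last three cases $G$ contains a loxodromic element, and in the last case it contains a non-abelian free subgroup. A lineal structure is \emph{oriented} if $G$ fixes both boundary points.

\medskip \noindent
Given a structure $\mathcal{X}=[X]$, we call a subset of $G$ \emph{$\mathcal{X}$-bounded} if $\|\cdot\|_X$ is bounded on it. Finite sets are $\mathcal{X}$-bounded, and so are finite unions and finite products of $\mathcal{X}$-bounded sets. We have $\mathcal{X} \preceq [Y]$ if and only if $Y$ is $\mathcal{X}$-bounded, if and only if every $[Y]$-bounded set is $\mathcal{X}$-bounded. In particular, a structure is determined by its bounded sets.

\medskip \noindent
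The \v{S}varc--Milnor lemma \cite[Lemma~3.11]{ABO} states that, if $G$ acts coboundedly by isometries on a geodesic space, then the orbit map is a quasi-isometry for the word metric of some generating set. For instance, a non-zero morphism $\varphi : G \to \mathbb{R}$ makes $G$ act on $\mathbb{R}$ by translations. This gives an oriented lineal structure $\mathcal{L}_\varphi$, whose bounded sets are the sets on which $\varphi$ is bounded.

\begin{lemma}\label{lem:Characters}
Let $\varphi, \psi : G \to \mathbb{R}$ be non-zero morphisms. If they are proportional, then $\mathcal{L}_\varphi = \mathcal{L}_\psi$. Otherwise, $\mathcal{L}_\varphi$ and $\mathcal{L}_\psi$ are not comparable.
\end{lemma}

\begin{proof}
The first assertion is clear. Assume that $\mathcal{L}_\psi \preceq \mathcal{L}_\varphi$, and fix $h \in G$ with $\varphi(h) \neq 0$. Given $g \in G$, set $k_m := \lfloor m \varphi(g)/\varphi(h) \rfloor$. Since $\varphi$ is bounded on $\{ g^m h^{-k_m} \mid m \geq 1\}$, so is $\psi$. Dividing $\psi(g^mh^{-k_m})$ by $m$ and passing to the limit, we get $\psi(g) = \varphi(g) \psi(h)/\varphi(h)$.
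\end{proof}

\paragraph{Busemann morphisms.} We use the following standard statement; see \cite[Section~4]{Man} and \cite[Section~3, in particular Corollary~3.9]{CCMT}.

\begin{lemma}\label{lem:Busemann}
Let an amenable group $G$ act by isometries on a hyperbolic space, fixing a boundary point $\xi$. Choose a basepoint $o$ and a sequence $(x_k)$ converging to $\xi$. There exist a morphism $\beta : G \to \mathbb{R}$ and a constant $C \geq 0$ such that, for every $g \in G$,
$$\left| d(o,x_k) - d(go,x_k) - \beta(g) \right| \leq C \text{ for all sufficiently large } k.$$
An element $g$ is loxodromic if and only if $\beta(g) \neq 0$. In this case, $\xi$ is its attracting point if $\beta(g)>0$ and its repelling point if $\beta(g)<0$.
\end{lemma}

\noindent
Here $\beta$ is the homogenisation of the quasimorphism $g \mapsto \limsup_k ( d(o,x_k) - d(go,x_k))$, and it is a morphism because $G$ is amenable. The upper and lower limits differ by at most $\delta$ according to \eqref{eq:FourPoint}, which is why the estimate holds for all large $k$.

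\paragraph{Houghton groups.} The morphism $(\lambda_1, \ldots, \lambda_n)$ has kernel $\Sinf$. Its image is the group of integer vectors with zero sum, which is isomorphic to $\mathbb{Z}^{n-1}$ and generated by the image of $T$. Hence $\Sinf \cup T$ generates $H_n$, and all commutators lie in $\Sinf$. Since $\Sinf$ is locally finite, $H_n$ is amenable and every morphism $H_n \to \mathbb{R}$ vanishes on $\Sinf$. Thus $\mathrm{Hom}(H_n, \mathbb{R}) \simeq \mathbb{R}^{n-1}$.

\medskip \noindent
Whenever an element $t = t_{i,j}$ has been chosen, we identify $R_i \cup R_j$ with $\mathbb{Z}$ by $(i,k) \mapsto -k-1$ and $(j,k) \mapsto k$. Then $R_i$ is the set of negative integers, and $t$ acts as $p \mapsto p+1$ on $\mathbb{Z}$ and trivially on $\mathcal{R}_n \setminus \mathbb{Z}$. Every $g \in H_n$ satisfies
$$g(p) = p - \lambda_i(g) \text{ for } p \ll 0 \quad \text{and} \quad g(p) = p + \lambda_j(g) \text{ for } p \gg 0.$$
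Note that $\lambda_i(t)=-1$ and $t^{-1} = t_{j,i}$. Permutations are composed from right to left, and $\tau_{p,q}$ denotes the transposition of $p$ and $q$.

\begin{lemma}\label{lem:Oriented}
Every non-trivial hyperbolic structure of $H_n$ is focal or oriented lineal.
\end{lemma}

\begin{proof}
Amenability excludes general type. Consider a lineal structure, a loxodromic element $h$ with attracting point $\xi$, and the Busemann morphism $\beta$ of the stabiliser of $\xi$. If some $g \in H_n$ swapped the two boundary points, then $\xi$ would be the repelling point of $ghg^{-1}$, so that $\beta(ghg^{-1}h^{-1}) = \beta(ghg^{-1}) - \beta(h) < 0$. This is impossible, because commutators in $H_n$ have finite order.
\end{proof}

\section{Actions by similarities}\label{section:Sim}

\noindent
An isometry of the hyperbolic upper half-plane that fixes $\infty$ is a similarity for the Euclidean metric. In this section, we prove a general form of this observation.

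\begin{prop}\label{prop:Sim}
Let $\mathcal{X}$ be a focal or oriented lineal structure of an amenable group $G$. There exist an action of $G$ on a non-empty complete metric space $(Z,D)$ and a non-trivial morphism $r : G \to \mathbb{R}_{>0}$ such that:
\begin{itemize}
	\item[(a)] $D(gx,gy) = r(g) D(x,y)$ for all $g \in G$ and $x,y \in Z$;
	\item[(b)] given any $z \in Z$, a set $A \subset G$ is $\mathcal{X}$-bounded if and only if both $\log r(A) \subset \mathbb{R}$ and $A z \subset Z$ are bounded.
\end{itemize}
\end{prop}

\begin{proof}
Write $\mathcal{X}=[X]$, let $d$ be the metric of $\Cayl(G,X)$, and apply Lemma~\ref{lem:Busemann} with $o=1$. The morphism $\beta$ is non-zero since there is a loxodromic element. For $a,b,c \in G$, taking $x=x_k$ with $k$ large in \eqref{eq:FourPoint} and subtracting $d(1,x_k)$ gives
$$d(a,c) - \beta(b) \leq \max \{ d(a,b) - \beta(c),\ d(b,c) - \beta(a) \} + \delta + 2C.$$
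Choose $\epsilon>0$ such that $e^{\epsilon(\delta+2C)} \leq \sqrt{2}$, and set
$$\theta(a,b) := e^{\epsilon ( d(a,b) + \beta(a) + \beta(b))} \quad \text{and} \quad r(g) := e^{2 \epsilon \beta(g)}.$$
Adding $\beta(a)+\beta(b)+\beta(c)$ to both sides of the previous inequality, we obtain
\begin{equation}\label{eq:Ultra}
\theta(a,c) \leq \sqrt{2} \max \{ \theta(a,b), \theta(b,c) \}.
\end{equation}
Define the \emph{cost} of a chain $a_0, \ldots, a_m \in G$ as $\sum_{k=1}^m \theta(a_{k-1},a_k)$, and let $D(a,b)$ be the infimum of the costs of the chains from $a$ to $b$. We allow $m=0$, so $D(a,a)=0$.

\begin{claim}\label{claim:Frink}
For all distinct $a,b \in G$, we have $\theta(a,b)/2 \leq D(a,b) \leq \theta(a,b)$.
\end{claim}

\noindent
The upper bound is clear. For the lower bound, we show by induction on $m \geq 1$ that $\theta(a_0,a_m) \leq 2S$ for every chain $a_0, \ldots, a_m$ of cost $S$. Let $k$ be the first index such that $a_0, \ldots, a_k$ costs more than $S/2$. Each of the shorter chains $a_0, \ldots, a_{k-1}$ and $a_k, \ldots, a_m$ costs at most $S/2$. So either it is a single point or, by induction, $\theta$ is at most $S$ on its pair of endpoints. As $\theta(a_{k-1},a_k) \leq S$ too, we can go from $a_0$ to $a_m$ in at most three steps, each costing at most $S$. Applying \eqref{eq:Ultra} at most twice proves Claim~\ref{claim:Frink}.

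\medskip \noindent
Thus $D$ is a metric on $G$. Since $\theta(ga,gb) = r(g) \theta(a,b)$, left multiplication by $g$ multiplies $D$ by $r(g)$. The action extends to the completion $Z$ of $(G,D)$, and (a) holds.

\medskip \noindent
By Lemma~\ref{lem:Busemann}, $|\beta(g)| \leq \|g\|_X + C$ for every $g \in G$. So each side of the equivalence in (b) implies that $\beta(A)$ is bounded, and we may assume this. Then $D(g, gz) = r(g) D(1,z)$ is bounded over $g \in A$, so $Az$ is bounded if and only if $D(1,\cdot)$ is bounded on $A$. By Claim~\ref{claim:Frink} and the equality $\theta(1,g) = e^{\epsilon(\|g\|_X + \beta(g))}$, this happens if and only if $\|\cdot\|_X$ is bounded on $A$.
\end{proof}

\section{Houghton groups}\label{section:Houghton}

\noindent
Fix $n \geq 2$. This section is devoted to the following statement, from which Theorem~\ref{thm:Main} will follow quickly.

\begin{thm}\label{thm:List}
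Every non-trivial hyperbolic structure of $H_n$ is either $\mathcal{L}_\varphi$ for some non-zero morphism $\varphi : H_n \to \mathbb{R}$, or $\mathcal{F}_i$ for some $1 \leq i \leq n$.
\end{thm}

\noindent
We examine the structures $\mathcal{F}_i$ in Section~\ref{section:Trees}, prove Theorem~\ref{thm:List} in Section~\ref{section:Weights}, and describe the poset in Section~\ref{section:Poset}.

\subsection{Actions on trees}\label{section:Trees}

\begin{lemma}\label{lem:Trees}
The classes $\mathcal{F}_1, \ldots, \mathcal{F}_n$ are focal hyperbolic structures, no two of which are comparable. Moreover, the normal closure of $\Fix(R_i)$ is $\ker(\lambda_i)$.
\end{lemma}

\begin{proof}
Choose $j \neq i$, and set $t:=t_{i,j}$ and $K := \Fix(R_i)$. The subgroup $t^{-m}Kt^m$ is the pointwise stabiliser of $\{p \in \mathbb{Z} \mid p<-m\}$. These subgroups increase strictly with $m$ and their union is $\ker(\lambda_i)$, which proves the last assertion. As $H_n = \ker(\lambda_i) \rtimes \langle t \rangle$, it also follows that $H_n$ is a strictly ascending HNN extension of $K$ with stable letter $t$. The Bass-Serre tree is regular of degree at least three, and $H_n$ fixes the end of the ray $(t^{-m}K)_{m \geq 0}$. This tree is obtained from $\Cayl(H_n, K \cup \{t\})$ by collapsing the left cosets of $K$, which have diameter one, and merging parallel edges. So the two graphs are equivariantly quasi-isometric and $[K \cup \{t\}]$ is a focal structure. It equals $\mathcal{F}_i$ since $T$ is finite.

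\medskip \noindent
A word of length $m$ over $K \cup \{t^{\pm 1}\}$ acts on $\{p \in \mathbb{Z} \mid p<-m\}$ as a translation. Hence the set of transpositions supported in $R_i$ is not $\mathcal{F}_i$-bounded. For $k \neq i$, this set lies in $\Fix(R_k)$, so $\mathcal{F}_i \not\preceq \mathcal{F}_k$.
\end{proof}

\subsection{Possible actions}\label{section:Weights}

\begin{proof}[Proof of Theorem~\ref{thm:List}.]
Let $\mathcal{X}$ be a non-trivial hyperbolic structure of $H_n$. By Lemma~\ref{lem:Oriented}, Proposition~\ref{prop:Sim} applies and provides a space $(Z,D)$ and a morphism $r$. As $r$ is trivial on $\Sinf$, this subgroup acts on $Z$ by isometries. As $r$ is non-trivial on $H_n$ and $T=T^{-1}$, some $t = t_{i,j}$ satisfies $\rho := r(t)<1$. By Banach's fixed point theorem, $t$ fixes a point $z \in Z$. Set
$$\ell(g) := D(z,gz) \text{ for every } g \in H_n.$$
The function $\ell$ vanishes on $\langle t \rangle$ and is subadditive on $\Sinf$. By Proposition~\ref{prop:Sim}(b), a set is $\mathcal{X}$-bounded if and only if $\log r$ and $\ell$ are both bounded on it.

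\medskip \noindent
We record two inequalities, valid for all $g \in H_n$ and $\sigma \in \Sinf$. First, the isometry $g \sigma g^{-1}$ moves $gz$ by exactly $r(g) \ell(\sigma)$, and $gz$ lies at distance $\ell(g)$ from $z$. Hence
\begin{equation}\label{eq:Conj}
\left| \ell(g \sigma g^{-1}) - r(g) \ell(\sigma) \right| \leq 2 \ell(g).
\end{equation}
Second, since $tz=z$, we have $\ell(g) \leq D(tz,tgz) + D(tgz,gz) = \rho\, \ell(g) + r(g) \ell(g^{-1}tgt^{-1})$. Hence
\begin{equation}\label{eq:Comm}
(1-\rho) \ell(g) \leq r(g) \ell(g^{-1}tgt^{-1}).
\end{equation}
Now identify $R_i \cup R_j$ with $\mathbb{Z}$, and define the \emph{weight} of a point $p \in \mathcal{R}_n$ as
$$w(p) := \lim_{q \to + \infty} \ell(\tau_{p,q}).$$

\begin{claim}\label{claim:Weight}
This limit exists, and
\begin{equation}\label{eq:Lower}
\left| w(g(p)) - r(g) w(p) \right| \leq 2 \ell(g) \text{ for all } g \in H_n \text{ and } p \in \mathcal{R}_n.
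\end{equation}
Moreover, there is some $c \geq 0$ such that $w(p) = c \rho^p$ for $p \in \mathbb{Z}$ and $w(p)=0$ for $p \notin \mathbb{Z}$.
\end{claim}

\noindent
Applying \eqref{eq:Conj} with $g=t^q$ gives $\ell(\tau_{q,q+1}) = \rho^q \ell(\tau_{0,1})$. For large $q$, the transposition $\tau_{q,q+1}$ conjugates $\tau_{p,q}$ to $\tau_{p,q+1}$, so \eqref{eq:Conj} also gives
$$\left| \ell(\tau_{p,q+1}) - \ell(\tau_{p,q}) \right| \leq 2 \rho^q \ell(\tau_{0,1}).$$
The right-hand side is summable, so the limit exists and is finite. For large $q$, we have $g \tau_{p,q} g^{-1} = \tau_{g(p),\, q+\lambda_j(g)}$, so \eqref{eq:Lower} follows from \eqref{eq:Conj} by letting $q \to + \infty$. For $g=t$, it reads $w(t(p)) = \rho\, w(p)$. Since $t$ shifts $\mathbb{Z}$ and fixes every other point, Claim~\ref{claim:Weight} holds with $c := w(0)$.

\begin{claim}\label{claim:Upper}
Every $\sigma \in \Sinf$ satisfies $\displaystyle \ell(\sigma) \leq 2 \sum_{p \in \mathrm{supp}(\sigma)} w(p)$.
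\end{claim}

\noindent
By subadditivity and the decomposition into disjoint cycles, we may assume that $\sigma$ is a cycle $(p_1, \ldots, p_m)$. For every $q$ outside its support,
$$\sigma = \tau_{p_1,q} \cdot \tau_{p_m,q} \cdots \tau_{p_2,q}\, \tau_{p_1,q}.$$
Each $p_k$ appears at most twice in this product. Using subadditivity again and letting $q \to + \infty$ proves Claim~\ref{claim:Upper}.

\medskip \noindent
\emph{Case 1: $c=0$.} Then $\ell$ vanishes on $\Sinf$ by Claim~\ref{claim:Upper}. As $\Sinf$ contains all commutators, $\ell$ vanishes on $H_n$ by \eqref{eq:Comm}. So the $\mathcal{X}$-bounded sets are those on which $\log r$ is bounded, which means that $\mathcal{X} = \mathcal{L}_{\log r}$.

\medskip \noindent
\emph{Case 2: $c>0$.} Let $g \in H_n$. For $p \ll 0$, inequality \eqref{eq:Lower} reads
$$c \rho^p \left| \rho^{-\lambda_i(g)} - r(g) \right| \leq 2 \ell(g).$$
Since $\rho^p \to + \infty$ as $p \to - \infty$, this forces $r(g) = \rho^{-\lambda_i(g)}$.

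\medskip \noindent
If $g \in \Fix(R_i)$, then $r(g)=1$, and the element $g^{-1}tgt^{-1}$ of $\Sinf$ fixes $R_i$ pointwise. So \eqref{eq:Comm} and Claim~\ref{claim:Upper} give
$$(1-\rho) \ell(g) \leq 2 \sum_{p \notin R_i} w(p) = \frac{2c}{1-\rho}.$$
Thus $\Fix(R_i)$ is $\mathcal{X}$-bounded. As $T$ is finite, $\mathcal{X} \preceq \mathcal{F}_i$.

\medskip \noindent
Conversely, let us show that every $\mathcal{X}$-bounded set $A$ is $\mathcal{F}_i$-bounded. Since $\log r$ is bounded on $A$, the set $\lambda_i(A)$ is finite. After replacing each $g \in A$ with $g t^{\lambda_i(g)}$, we may therefore assume that $A \subset \ker(\lambda_i) = \ker(r)$. If $g \in A$ moves a point $p \in \mathbb{Z}$, then $w(g(p))/w(p)$ is either $0$ or $\rho^k$ with $k \neq 0$, so it differs from $1$ by at least $1-\rho$. By \eqref{eq:Lower},
$$(1-\rho)\, c \rho^p \leq 2 \ell(g).$$
As $\ell$ is bounded on $A$, there is some $m \geq 0$ such that every element of $A$ fixes every integer $p<-m$. In other words, $A$ lies in $t^{-m} \Fix(R_i) t^m$, which is $\mathcal{F}_i$-bounded. We conclude that $\mathcal{X} = \mathcal{F}_i$.
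\end{proof}

\subsection{Hyperbolic structures}\label{section:Poset}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
The structures $\mathcal{L}_\varphi$ are lineal, so (i) follows from Theorem~\ref{thm:List} and Lemma~\ref{lem:Trees}. The same two statements show that the $\mathcal{L}_\varphi$ are the only lineal structures. By Lemma~\ref{lem:Characters}, they form an antichain parametrised by the lines in $\mathrm{Hom}(H_n,\mathbb{R}) \simeq \mathbb{R}^{n-1}$. This proves (ii).

\medskip \noindent
Finally, $\mathcal{L}_\varphi \preceq \mathcal{F}_i$ if and only if $\varphi$ is bounded on the subgroup $\Fix(R_i)$, that is, vanishes on it. By Lemma~\ref{lem:Trees}, this means that $\varphi$ vanishes on $\ker(\lambda_i)$, or equivalently that $\varphi$ is proportional to $\lambda_i$. So $\mathcal{L}_{\lambda_i}$ is the unique lineal structure dominated by $\mathcal{F}_i$. It equals $[\ker(\lambda_i) \cup T]$, because the length of any $g \in H_n$ with respect to $\ker(\lambda_i) \cup T$ lies between $|\lambda_i(g)|$ and $|\lambda_i(g)|+1$. This proves (iii).
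\end{proof}

\noindent
This determines the whole poset $\mathcal{H}(H_n)$. Its only other element is the trivial structure, which is the minimum. No $\mathcal{L}_\varphi$ dominates an $\mathcal{F}_i$, since $\Sinf$ is bounded for the former but not for the latter.

\section{Finite extensions with few focal actions}\label{section:Few}

\noindent
The symmetric group $\mathrm{Sym}(n)$ acts on $\mathcal{R}_n$ by $f(i,k) = (f(i),k)$, and it normalises $H_n$. We end with the consequence of Theorem~\ref{thm:Main} obtained in \cite[Section~5]{GT}. As there, the idea is to restrict structures to $H_n$.

\begin{cor}[Genevois--Tournier]
Let $n \geq 2$ and $F \leq \mathrm{Sym}(n)$. The focal structures of $\Gamma := H_n \rtimes F$ are in bijection with the indices fixed by $F$. In particular, if $0 \leq k<n-1$ and $F = \mathrm{Sym}(\{k+1, \ldots, n\})$, then there are exactly $k$ of them.
\end{cor}

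\begin{proof}
Let $\mathcal{X}=[X]$ be a focal structure of $\Gamma$. The finite-index subgroup $H_n$ acts coboundedly on $\Cayl(\Gamma,X)$ and fixes a point of its infinite boundary. By the \v{S}varc--Milnor lemma and Theorem~\ref{thm:Main}, there is a unique index $i$ such that the $\mathcal{X}$-bounded subsets of $H_n$ are exactly the $\mathcal{F}_i$-bounded ones. This index determines $\mathcal{X}$, because a set $A \subset \Gamma$ is $\mathcal{X}$-bounded if and only if $AF \cap H_n$ is. For $f \in F$, the subgroup $\Fix(R_{f(i)}) = f \Fix(R_i) f^{-1}$ is $\mathcal{X}$-bounded. So $\mathcal{F}_i \preceq \mathcal{F}_{f(i)}$, whence $f(i)=i$.

\medskip \noindent
Conversely, if $F$ fixes $i$, then $\lambda_i$ extends to $\Gamma$. The first paragraph of the proof of Lemma~\ref{lem:Trees} then applies to $\Gamma$, with $K$ the pointwise stabiliser of $R_i$ in $\Gamma$. It yields a focal structure for which $\Fix(R_i)$ is bounded, and whose index is therefore $i$.
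\end{proof}

\end{document}
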